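\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hypn}{\mathfrak{B}_n}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\desa}{des_A}
\DeclareMathOperator{\desb}{des_B}
\DeclareMathOperator{\fdes}{fdes}
\DeclareMathOperator{\ades}{ades}

\title[Descent algebras from dilations of a circle]{The Flag and Colored Eulerian Descent Algebras\\ from Dilations of a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of Moynihan's two product formulas, which show that the flag descent number of signed permutations and the descent number of colored permutations each induce a subalgebra of the group algebra.
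Both formulas come from counting the preimages of a point under the composite of two dilations of a circle.
The orthogonal idempotents of the two algebras follow, as does the fact that the type~$A$ Eulerian descent algebra is a two-sided ideal of the flag descent algebra.
\end{abstract}

\maketitle

\section*{Preface}

Descent algebras date from 1976, when Solomon~\cite{Solomon} showed that the sums of the descent classes of a finite Coxeter group span a ring.
Recording only the number of descents gives a smaller, ``Eulerian'' algebra, found by Loday~\cite{Loday} in type~$A$ and by Bergeron and Bergeron~\cite{BB} in type~$B$.
In 2012, Moynihan~\cite{Thesis} obtained two more algebras of this kind.
One comes from the flag descent number of Adin, Brenti, and Roichman~\cite{ABR}, and the other from Steingr{\'\i}msson's descent number for colored permutations~\cite{Stein}.
Each rests on an explicit product formula, stated below as Theorems~\ref{thm:flag} and~\ref{thm:colored}.
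Moynihan proves the two formulas separately, using barred posets together with flag $P$-partitions for the first and a theory of colored $P$-partitions for the second (see also~\cite{Colored}).

The shortest earlier routes to such formulas that we know go through card shuffling.
Nakano and Sadahiro~\cite{NS} encode a colored riffle shuffle by a vector of digits.
They compose two shuffles by rearranging one vector according to the sorted order of the other, merging the two in mixed radix, and checking that both the permutations and the colors multiply correctly.
Combined with their count of the vectors that produce a given permutation, this gives the colored formula up to conventions.
Shuffles that turn packets over need a different merging rule, such as the Gray code of Doyle and Rockmore~\cite{DR}.
Pang~\cite{Pang} derives composition laws for both kinds of signed shuffle in the setting of Hopf algebras.

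The proof given here needs neither posets nor a merging rule, and it treats the two formulas at once.
We let the group act on $n$-tuples of points of a circle in a way that commutes with certain maps $\theta\mapsto m\theta+h$.
Every binomial coefficient in Moynihan's formulas is then a number of preimages under one of these maps (Lemma~\ref{lem:count}), and the formulas say that preimages under a composite can be found in two steps (Lemma~\ref{lem:compose}).
No outside results are used.

The idea of dilating is an old one.
Bayer and Diaconis~\cite{BD} model the ordinary riffle shuffle by the map $\theta\mapsto m\theta \bmod 1$, and for a single color our argument is theirs, with preimages in place of probabilities.
Cellini~\cite{CelliniI,CelliniII} builds commutative descent algebras of Weyl groups from dilated alcoves, and Diaconis, Fulman, and Holmes~\cite{DFH} use tent maps for shuffles that reverse packets.
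Our colored dilations are a geometric form of the shuffles in~\cite{NS}.
What we add is the choice of actions and dilations under which a single count yields both of Moynihan's theorems.

Section~\ref{sec:perms} fixes notation and Section~\ref{sec:dilations} proves the two lemmas.
Sections~\ref{sec:flag} and~\ref{sec:colored} read off the two theorems and their idempotents.
Between them, Section~\ref{sec:ideals} treats the ideals in the signed case.

\section{Signed permutations and colored permutations}\label{sec:perms}

Fix $n,r\geq 1$ and let $[n]=\{1,\ldots,n\}$.
We write $\chi(P)$ for $1$ or $0$ according as the statement $P$ is true or false, and we take $\binom{N}{n}=0$ for integers $N<n$.
Group algebras are over $\Q$.

A \emph{colored letter} is a symbol $i_e$ with $i\in[n]$ and $e\in\{0,\ldots,r-1\}$.
It has absolute value $|i_e|=i$ and color $\epsilon(i_e)=e$, and colors are added modulo $r$.
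The group $G_{r,n}$ consists of the permutations of these letters that commute with $i_e\mapsto i_{e+1}$, multiplied by composition.
We abbreviate $\pi(i_0)$ to $\pi(i)$ and identify $\pi$ with the word $\pi(1)\cdots\pi(n)$.
We consider two cases side by side.
In each, $d(\pi)$ is the number of $i\in[n-1]$ with $\pi(i)>\pi(i+1)$, for the order on letters belonging to that case.

In the \emph{colored case}, $G=G_{r,n}$ and letters are compared first by color and then by absolute value.
The descent number is
\[
\des(\pi)=d(\pi)+\chi\bigl(\epsilon(\pi(n))\neq 0\bigr).
\]

In the \emph{signed case}, $r=2$ and $G=G_{2,n}$ is the hyperoctahedral group $\hypn$.
We write $i$ for $i_0$ and $\bar\imath=-i$ for $i_1$, and letters are compared as integers.
The type~$A$, type~$B$, and flag descent numbers are
\[
\desa(\pi)=d(\pi),\qquad \desb(\pi)=d(\pi)+\chi(\pi(1)<0),\qquad \fdes(\pi)=2d(\pi)+\chi(\pi(1)<0).
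\]

\begin{ex}
The colored permutation $2_11_03_2\in G_{3,3}$ has $d=1$ and $\des=2$.
The signed permutation $\bar23\bar1$ has $d=1$ and $\fdes=3$.
\end{ex}

\section{Dilations of the circle}\label{sec:dilations}

Let $K$ be the circle $\R/r\Z$, and define $\gamma\colon K\to K$ by
\[
\gamma(\theta)=\theta+1\quad\text{in the colored case},\qquad\qquad \gamma(\theta)=-\theta\quad\text{in the signed case}.
\]
Then $\gamma^r$ is the identity.
Regard a point $x\in K^n$ as the function on letters given by $x(i_e)=\gamma^e(x_i)$.
Composition of functions makes $G$ act on $K^n$ from the right:
\[
x\pi=\bigl(x(\pi(1)),\ldots,x(\pi(n))\bigr),\qquad (x\sigma)\tau=x(\sigma\tau).
\]

Let $\Delta\subseteq K^n$ be the set of points with $0<x_1<\cdots<x_n<1$.
Call a point of $K^n$ \emph{generic} if none of its coordinates is an integer and no two lie in the same $\gamma$-orbit.
A noninteger point of $K$ equals $\gamma^e(\theta)$ for exactly one color $e$ and one $\theta\in(0,1)$.
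Writing each coordinate in this way and sorting the $\theta$'s, we see that the generic points are precisely the points $z\tau$ with $z\in\Delta$ and $\tau\in G$, and that the pair $(z,\tau)$ is unique.

\begin{ex}
Let $x=(0.1,0.4,0.7)$.
For $\pi=2_11_03_2$ we get $x\pi=(1.4,0.1,2.7)$, and for $\pi=\bar23\bar1$ we get $x\pi=(-0.4,0.7,-0.1)$.
In both cases the coordinates rise and fall with the letters of $\pi$.
\end{ex}

A \emph{dilation} is a map $T(\theta)=m\theta+h$ of $K$, with $m,h\in\Z$ and $m\geq1$, that commutes with $\gamma$.
In the colored case, commuting means that $m\equiv1\pmod r$.
In the signed case it is automatic, because $h\equiv-h\pmod 2$.
A composite of dilations is a dilation.
We apply dilations to $K^n$ one coordinate at a time, so that $T(x\pi)=T(x)\pi$.

\begin{lem}\label{lem:count}
For a dilation $T$ and $\pi\in G$, the number
\[
N_T(\pi)=\#\{y\in\Delta : T(y)=x\pi\}
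\]
is the same for all $x\in\Delta$.
For every integer $j\geq0$,
\begin{align}
N_T(\pi)&=\binom{j-\des(\pi)+n}{n} &&\text{for $T(\theta)=(rj+1)\theta$ in the colored case,}\label{eq:count-col}\\
N_T(\pi)&=\binom{\floor{(j-\fdes(\pi))/2}+n}{n} &&\text{for $T(\theta)=(j+1)\theta-j$ in the signed case.}\label{eq:count-flag}
\end{align}
\end{lem}

\begin{proof}
Represent the coordinates of $x\pi$ by the real numbers $v_i=x_{|\pi(i)|}+\epsilon(\pi(i))\in(0,r)$ in the colored case, and by $v_i=\pm x_{|\pi(i)|}\in(-1,1)$, with the sign of $\pi(i)$, in the signed case.
Then $0<|v_i-v_{i+1}|<r$, and $v_i>v_{i+1}$ exactly when $\pi(i)>\pi(i+1)$.

Let $T(\theta)=m\theta+h$.
The equations $my_i+h=v_i+ru_i$ match the points $y$ being counted with the vectors $u\in\Z^n$ such that
\begin{equation}\label{eq:lifts}
h<v_1+ru_1<\cdots<v_n+ru_n<h+m.
\end{equation}
The inner inequalities say that $u_i\leq u_{i+1}$, with $u_i<u_{i+1}$ when $\pi(i)>\pi(i+1)$.
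The outer two say that $L\leq u_1$ and $u_n\leq U$, for integers $L$ and $U$ determined by $m$, $h$, $\floor{v_1}$, and $\floor{v_n}$.
None of these conditions depends on $x$.
Subtracting from each $u_i$ the number of forced strict inequalities to its left leaves an arbitrary weakly increasing sequence of $n$ integers between $L$ and $U-d(\pi)$.
Hence
\begin{equation}\label{eq:general}
N_T(\pi)=\binom{U-L-d(\pi)+n}{n}.
\end{equation}
For \eqref{eq:count-col}, the two ends of \eqref{eq:lifts} are $0$ and $rj+1$, so $L=0$ and $U=j-\chi(\epsilon(\pi(n))\neq0)$.
For \eqref{eq:count-flag}, they are $-j$ and $1$, so $L=-\floor{(j-\chi(\pi(1)<0))/2}$ and $U=0$.
\end{proof}

\begin{lem}\label{lem:compose}
For dilations $S,T$ and $\pi\in G$,
\[
N_{S\circ T}(\pi)=\sum_{\sigma\tau=\pi}N_S(\sigma)\,N_T(\tau).
\]
\end{lem}

\begin{proof}
Fix $x\in\Delta$ and suppose that $y\in\Delta$ satisfies $S(T(y))=x\pi$.
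The point $x\pi$ is generic, and $S$ sends integers to integers and $\gamma$-orbits to $\gamma$-orbits, so $T(y)$ is generic too.
Thus $T(y)=z\tau$ for a unique $z\in\Delta$ and $\tau\in G$.
Since $S(z\tau)=S(z)\tau$, the left side counts the triples $(\tau,z,y)\in G\times\Delta\times\Delta$ with
\[
S(z)=x\pi\tau^{-1}\qquad\text{and}\qquad T(y)=z\tau.
\]
Given $\tau$, there are $N_S(\pi\tau^{-1})$ choices of $z$.
For each of them there are $N_T(\tau)$ choices of $y$, by Lemma~\ref{lem:count}.
\end{proof}

\section{The flag descent algebra}\label{sec:flag}

We begin with the signed case.
The next theorem is due to Moynihan~\cite[Section~2.6]{Thesis}, who writes $\lceil(a-1)/2\rceil$ for our $\floor{a/2}$.

\begin{thm}[Moynihan]\label{thm:flag}
If $\pi\in\hypn$, then
\[
\sum_{j,k\geq0}\binom{\floor{(jk+j+k-\fdes(\pi))/2}+n}{n}s^jt^k
=\frac{\sum_{\sigma\tau=\pi}s^{\fdes(\sigma)}t^{\fdes(\tau)}}{(1-s)(1-s^2)^n(1-t)(1-t^2)^n}.
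\]
\end{thm}

\begin{proof}
Let $T_j(\theta)=(j+1)\theta-j$, so that $T_j\circ T_k=T_{jk+j+k}$.
By \eqref{eq:count-flag} and the binomial theorem,
\[
\sum_{j\geq0}N_{T_j}(\sigma)s^j=\frac{s^{\fdes(\sigma)}(1+s)}{(1-s^2)^{n+1}}=\frac{s^{\fdes(\sigma)}}{(1-s)(1-s^2)^n}.
\]
The coefficient of $s^jt^k$ is therefore $N_{T_j\circ T_k}(\pi)$ on the left and $\sum_{\sigma\tau=\pi}N_{T_j}(\sigma)N_{T_k}(\tau)$ on the right.
These agree by Lemma~\ref{lem:compose}.
\end{proof}

For $0\leq i\leq 2n-1$, let $F_i$ be the sum of the signed permutations with flag descent number $i$.
Each $F_i$ is nonzero, as one sees from words whose letters all have the same sign, and $F_0$ is the identity.
The coefficient of $s^jt^k$ in the numerator in Theorem~\ref{thm:flag} is the coefficient of $\pi$ in $F_jF_k$.
By the theorem, that numerator is symmetric in $s,t$ and depends only on $\fdes(\pi)$.
So the $F_i$ are a basis of a commutative algebra of dimension $2n$, the \emph{flag descent algebra}.

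To find its idempotents, put $\zeta(m)=\sum_\pi N_{T_{m-1}}(\pi)\,\pi$ for $m\geq1$.
Lemma~\ref{lem:compose} gives
\begin{equation}\label{eq:zeta}
\zeta(m)\zeta(m')=\zeta(mm').
\end{equation}
The upper entry in \eqref{eq:count-flag} is never negative, so the binomial coefficient may be read as a polynomial in that entry.
Thus $\zeta$ agrees on even and on odd positive integers, respectively, with the polynomials
\begin{align*}
\zeta_e(X)&=\sum_{\pi\in\hypn}\binom{X/2-1-\desa(\pi)+n}{n}\pi=\sum_{i=0}^na_iX^i,\\
\zeta_o(X)&=\sum_{\pi\in\hypn}\binom{(X-1)/2-\desb(\pi)+n}{n}\pi=\sum_{i=0}^nb_iX^i.
\end{align*}
The leading terms show that $a_n=b_n$, and $a_0=0$ because $0\leq\desa(\pi)\leq n-1$.

\begin{cor}\label{cor:flag}
The elements $a_1,\ldots,a_n$ and $b_0-a_0,\ldots,b_{n-1}-a_{n-1}$ are orthogonal idempotents and form a basis of the flag descent algebra.
\end{cor}

\begin{proof}
For each choice of parities of $m$ and $m'$, equation~\eqref{eq:zeta} is a polynomial identity.
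Comparing coefficients gives
\begin{equation}\label{eq:ab}
a_ia_l=a_ib_l=b_la_i=\chi(i=l)\,a_i,\qquad b_ib_l=\chi(i=l)\,b_i,
\end{equation}
so the listed elements are orthogonal idempotents.
They have the same span as the $\zeta(m)$.
By \eqref{eq:count-flag}, every $\zeta(m)$ lies in the flag descent algebra, and for $j<2n$ the element $\zeta(j+1)$ is $F_j$ plus a combination of $F_0,\ldots,F_{j-1}$.
So our $2n$ elements span the algebra and must be a basis.
\end{proof}

\section{Ideals}\label{sec:ideals}

Let $A_i$ and $B_i$ be the sums of the signed permutations with $\desa(\pi)=i$ and $\desb(\pi)=i$, respectively.
Their spans are the \emph{type~$A$} and \emph{type~$B$ Eulerian descent algebras} of $\hypn$.

\begin{cor}[Moynihan]
These two spans are algebras, their sum is the flag descent algebra, and the first is a two-sided ideal of that sum.
\end{cor}

\begin{proof}
The values $\zeta(2),\zeta(4),\ldots,\zeta(2n)$ are unitriangular in the $A_i$, and $\zeta(1),\zeta(3),\ldots,\zeta(2n+1)$ are unitriangular in the $B_i$.
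Hence the $a_i$ have the same span as the $A_i$, and the $b_i$ the same span as the $B_i$.
Now apply Corollary~\ref{cor:flag} and \eqref{eq:ab}.
\end{proof}

The other products in \cite[Sections~2.5 and~2.7]{Thesis}, some of which go back to Cellini~\cite{CelliniII} and Petersen~\cite{Petersen}, involve the augmented descent number $\ades(\pi)=\desb(\pi)+\chi(\pi(n)>0)$.
They come from one more family of dilations.
For $T(\theta)=2j\theta$ with $j\geq1$, we have $L=\chi(\pi(1)<0)$ and $U=j-\chi(\pi(n)>0)$ in \eqref{eq:general}, so $\sum_\pi N_T(\pi)\pi$ equals
\[
\psi(j)=\sum_{\pi\in\hypn}\binom{j-\ades(\pi)+n}{n}\pi.
\]
Thus $\psi(m/2)$ and $\zeta_e(m)$ belong to the maps $m\theta$ and $m\theta+1$ with $m$ even, while $\zeta_o(m)$ belongs to $m\theta$ with $m$ odd.
Composing these maps modulo $2$ and applying Lemma~\ref{lem:compose} gives the polynomial identities
\begin{gather*}
\psi(X/2)\psi(Y/2)=\psi(X/2)\zeta_e(Y)=\psi(X/2)\zeta_o(Y)=\zeta_o(X)\psi(Y/2)=\psi(XY/2),\\
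\zeta_e(X)\psi(Y/2)=\zeta_e(XY).
\end{gather*}

The circle also shows how close the flag descent algebra is to Cellini's work.
Let $w=n\cdots21\in\hypn$, and for $x\in\Delta$ let $x'=(1-x_n,\ldots,1-x_1)\in\Delta$.
Then $T_{m-1}(y)=x\pi$ if and only if $my'=x'w\pi w$.
So conjugation by $w$ fixes $\zeta_o(X)$ and exchanges $\zeta_e(X)$ with $\psi(X/2)$.
It therefore carries the flag descent algebra onto the algebra spanned by the sums of the $\desb$-classes and the $\ades$-classes, which up to $\pi\mapsto\pi^{-1}$ is the algebra of~\cite{CelliniII}.

\section{The colored Eulerian descent algebra}\label{sec:colored}

We turn to the colored case and the formula of \cite[Section~3.5]{Thesis}.

\begin{thm}[Moynihan]\label{thm:colored}
If $\pi\in G_{r,n}$, then
\[
\sum_{j,k\geq0}\binom{rjk+j+k+n-\des(\pi)}{n}s^jt^k
=\frac{\sum_{\sigma\tau=\pi}s^{\des(\sigma)}t^{\des(\tau)}}{(1-s)^{n+1}(1-t)^{n+1}}.
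\]
\end{thm}

\begin{proof}
Let $S_j(\theta)=(rj+1)\theta$, so that $S_j\circ S_k=S_{rjk+j+k}$.
By \eqref{eq:count-col} and the binomial theorem,
\[
\sum_{j\geq0}N_{S_j}(\sigma)s^j=\frac{s^{\des(\sigma)}}{(1-s)^{n+1}}.
\]
The coefficient of $s^jt^k$ is therefore $N_{S_j\circ S_k}(\pi)$ on the left and $\sum_{\sigma\tau=\pi}N_{S_j}(\sigma)N_{S_k}(\tau)$ on the right.
These agree by Lemma~\ref{lem:compose}.
\end{proof}

For $0\leq i\leq n$, let $C_i$ be the sum of the colored permutations with descent number $i$.
The numerator in Theorem~\ref{thm:colored} is symmetric in $s,t$ and depends only on $\des(\pi)$.
So the $C_i$ span a commutative algebra with identity $C_0$, the \emph{colored Eulerian descent algebra}.
It lies inside the Mantaci--Reutenauer algebra~\cite{MR}.
Indeed, that algebra is spanned by the sums of permutations sharing both their sequence of colors and their descents within runs of one color, and these data determine $\des(\pi)$.

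Define a polynomial $\phi$ and elements $c_0,\ldots,c_n$ of the group algebra by
\[
\phi(X)=\sum_{i=0}^n\binom{X-i+n}{n}C_i,\qquad \phi\Bigl(\frac{X-1}{r}\Bigr)=\sum_{i=0}^nc_iX^i.
\]

\begin{cor}
We have $\phi(X)\phi(Y)=\phi(rXY+X+Y)$.
The $c_i$ are orthogonal idempotents, and their span is the colored Eulerian descent algebra.
\end{cor}

\begin{proof}
By \eqref{eq:count-col}, $\phi(j)=\sum_\pi N_{S_j}(\pi)\pi$ for every integer $j\geq0$.
Lemma~\ref{lem:compose} gives the identity at all pairs of nonnegative integers, and hence as polynomials.
Replacing $X$ and $Y$ by $(X-1)/r$ and $(Y-1)/r$ turns it into
\[
\sum_{i,l}c_ic_lX^iY^l=\sum_ic_i(XY)^i,
\]
so $c_ic_l=\chi(i=l)\,c_i$.
Finally, the $c_i$ have the same span as $\phi(0),\ldots,\phi(n)$, and $\phi(j)$ is $C_j$ plus a combination of $C_0,\ldots,C_{j-1}$.
\end{proof}

For $r\geq2$ all $n+1$ of the $C_i$ are nonzero, so the $c_i$ form a basis.
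For $r=1$ we have $C_n=0$ and $c_0=0$, and the formula defining $c_1,\ldots,c_n$ is the usual one for the Eulerian idempotents of the symmetric group.

\end{document}
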